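\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dom}{\mathcal{D}(\Delta)}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Morse index of standing waves on star graphs]
{A short proof of the Morse index count and instability \\
for NLS standing waves on star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the focusing nonlinear Schr\"odinger (NLS) equation with an arbitrary positive power on a star graph with a $\delta$ vertex of strength $\alpha\neq0$. Kairzhan found the Morse and degeneracy indices of all its standing waves, and the arrangement of the negative eigenvalues, by developing a Sturm theory on the graph. He concluded that every standing wave with at least one bump is unstable.

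In this paper, we obtain the complete count from two integrations by parts and the min--max principle, with no oscillation theory. The Hessian form is the direct sum of the Dirichlet forms of the edges and a single square. Each bump gives one negative direction, and the coefficient of the square has the sign of $\alpha$. We also include a self-contained derivation of spectral and orbital instability, valid for every positive power.
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger (NLS) equation on a metric graph is a model for waves in thin branched structures. The linear theory is presented in the book \cite{BK}, and results on standing waves are surveyed in \cite{Noja,KNP}. For a standing wave that does not minimize the energy, the main step of a stability analysis is usually to count the negative eigenvalues of the Hessian.

We are concerned with the {\it star graph} $\Gamma$, which consists of $N\geq2$ copies of $\R^+$ joined at the origin. A function on $\Gamma$ is a vector $U=(u_1,\dots,u_N)^T$, and $L^2(\Gamma)$ and $H^k(\Gamma)$ are the direct sums of the corresponding spaces on the edges. The inner product of $L^2(\Gamma)$ is denoted by $\langle\cdot,\cdot\rangle$. The energy space is
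$$
\E:=\{U\in H^1(\Gamma):\ u_1(0)=\dots=u_N(0)\},
$$
and $U(0)$ stands for the common value at the vertex. For $p>0$, we study the equation
\begin{equation}
\label{nls}
i\frac{\partial\Psi}{\partial t}=-\Delta\Psi-(p+1)|\Psi|^{2p}\Psi ,
\end{equation}
in which all operations act edge by edge, and the Laplacian has the domain
\begin{equation}
\label{domain}
\Dom:=\Big\{U\in\E\cap H^2(\Gamma):\ \sum_{j=1}^Nu_j'(0)=\alpha U(0)\Big\},\qquad\alpha\in\R .
\end{equation}
Every initial value in $\E$ gives a unique local solution of class $C([0,T),\E)\cap C^1([0,T),\E^*)$, see Proposition 2.1 in \cite{ACFN}.

Adami, Cacciapuoti, Finco and Noja \cite{ACFN,ACFN2} classified the standing waves of (\ref{nls}) and showed that, for $\alpha<0$ and subcritical $p$, the symmetric one is orbitally stable. The instability of the other waves was conjectured in \cite{Noja}. Angulo Pava and Goloshchapova \cite{AG1,AG2} proved instability for part of the parameter range by means of extension theory and analytic perturbation theory.

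The complete answer for $\alpha\neq0$ is due to Kairzhan \cite{K}, and his is the only proof of it that we know. It builds on his work with Pelinovsky \cite{KP} on the case $\alpha=0$. The decaying solution of the eigenvalue equation on the line is constructed from a Volterra equation for each value of the spectral parameter $\lambda$. Its asymptotics as $\lambda\to-\infty$ and the motion of its zero with $\lambda$ are established. An $N\times N$ determinant then reduces the problem to a scalar equation $F(\lambda)=\alpha$, whose roots are located from the monotonicity, the pole and the limits of $F$.

In the present work, we show that none of these steps is needed. The derivative of the standing wave, rescaled on each edge to equal $1$ at the vertex, is orthogonal with respect to the Hessian form to all functions that vanish at the vertex. This gives the Morse and degeneracy indices. The same integration by parts, applied to the Dirichlet ground state of one edge, gives the order and the multiplicities of the negative eigenvalues.

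The principle of comparing a Morse index with its Dirichlet counterpart through the Dirichlet-to-Neumann map is not new. It goes back at least to Friedlander \cite{F}; see \cite{CJM} for manifolds cut along a hypersurface, and \cite{BL} and Theorem 3.1.8 in \cite{BK} for related results on graphs. Our contribution is the observation that it settles the whole of Kairzhan's theorem by a direct computation. None of these general results is invoked below.

Section 2 recalls the stationary states, and Section 3 states the two theorems of \cite{K}. The eigenvalue count is proved in Section 4. In Section 5 we derive the instability from it, a step which is carried out by citation in the arXiv version of \cite{K}.

\section{Stationary states of the NLS equation}

A standing wave is a solution $e^{i\omega t}\Phi$ of (\ref{nls}), so that $\Phi\in\Dom$ satisfies
\begin{equation}
\label{stat}
-\Delta\Phi+\omega\Phi-(p+1)|\Phi|^{2p}\Phi=0 .
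\end{equation}
Throughout the paper we assume that
\begin{equation}
\label{range}
p>0,\qquad\alpha\neq0,\qquad K\in\Big\{0,\dots,\Big[\frac{N-1}{2}\Big]\Big\},\qquad\omega>\frac{\alpha^2}{(N-2K)^2}.
\end{equation}
The stationary state $\Phi=\Phi_{\omega,K}=(\varphi_1,\dots,\varphi_N)^T$ is defined by
\begin{equation}
\label{profile}
\varphi_j(x)=\begin{cases}\phi_\omega(x+a_K),&j\leq K,\\ \phi_\omega(x-a_K),&j>K,\end{cases}
\qquad
a_K=\frac{1}{p\sqrt\omega}\arctanh\frac{\alpha}{(N-2K)\sqrt\omega},
\end{equation}
where $\phi_\omega(x)=\omega^{1/(2p)}\sech^{1/p}(p\sqrt\omega\,x)$. By Theorem 4 in \cite{ACFN}, these are all the nonzero solutions of (\ref{stat}), up to a phase and a permutation of the edges.

Put $b:=|a_K|>0$. An edge is called a {\it bump} if $\varphi_j(x)=\phi_\omega(x-b)$, and a {\it tail} if $\varphi_j(x)=\phi_\omega(x+b)$. The derivative $\varphi_j'$ has no zero in $[0,\infty)$ on a tail, and it vanishes only at $x=b$ on a bump. The number of bumps is
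$$
B=K\quad\text{if }\alpha<0,\qquad\qquad B=N-K\quad\text{if }\alpha>0 .
$$

Let $h_j:=\varphi_j'/\varphi_j$. Since $\phi_\omega'/\phi_\omega=-\sqrt\omega\tanh(p\sqrt\omega\,x)$, the value $h_j(0)$ is $-\alpha/(N-2K)$ for $j\leq K$ and $\alpha/(N-2K)$ for $j>K$, and we have
\begin{equation}
\label{h}
|h_j|\leq\sqrt\omega,\qquad h_j'=-p\varphi_j^{2p},\qquad
\sum_{j=1}^Nh_j(0)=\alpha,\qquad\sum_{j=1}^N\frac{1}{h_j(0)}=\frac{(N-2K)^2}{\alpha}.
\end{equation}

\section{Main results}

Substituting $\Psi=e^{i\omega t}(\Phi+U+iW)$ with real $U$ and $W$ into (\ref{nls}) and keeping the linear terms gives
\begin{equation}
\label{linear}
\partial_tU=L_-W,\qquad\partial_tW=-L_+U,
\end{equation}
where
$$
L_+:=-\Delta+\omega-(2p+1)(p+1)\Phi^{2p},\qquad L_-:=-\Delta+\omega-(p+1)\Phi^{2p}.
$$
Both operators are self-adjoint on $\Dom$, and by Weyl's theorem their essential spectrum is $[\omega,\infty)$. For a self-adjoint operator $L$, the Morse index $n(L)$ is the number of its negative eigenvalues counted with multiplicity, and the degeneracy index is $z(L):=\dim\ker L$. The following two statements are Theorems 3.1 and 3.2 of \cite{K}.

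\begin{theorem}
\label{count}
Assume (\ref{range}). Then
\begin{itemize}
\item[(i)] $n(L_-)=0$ and $z(L_-)=1$;
\item[(ii)] $z(L_+)=0$, while $n(L_+)=K+1$ if $\alpha<0$ and $n(L_+)=N-K$ if $\alpha>0$;
\item[(iii)] for $\alpha<0$ and $K\geq1$, the negative eigenvalues of $L_+$ are $\lambda_1<\lambda_*<\lambda_2$, with multiplicities $1$, $K-1$ and $1$; for $\alpha>0$, they are $\lambda_1<\lambda_*$, with multiplicities $1$ and $N-K-1$.
\end{itemize}
\end{theorem}

In (iii), multiplicity zero means that $\lambda_*$ is not an eigenvalue.

The standing wave is {\it spectrally unstable} if the system (\ref{linear}) has an eigenvalue with positive real part. It is {\it orbitally stable} if for each $\eta>0$ there is $\delta>0$ such that every solution in $\E$ with $\|\Psi(0)-\Phi\|_{H^1}<\delta$ exists for all $t\geq0$ and satisfies $\inf_\theta\|\Psi(t)-e^{i\theta}\Phi\|_{H^1}<\eta$. Otherwise it is {\it orbitally unstable}.

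\begin{theorem}
\label{unstable}
Assume (\ref{range}), and let either $\alpha<0$ and $K\geq1$, or $\alpha>0$. Then $e^{i\omega t}\Phi_{\omega,K}$ is spectrally and orbitally unstable.
\end{theorem}

\section{Proof of Theorem \ref{count}}

In this section all functions are real. Put $V_j:=\omega-(2p+1)(p+1)\varphi_j^{2p}$. The quadratic form of $L_+$ on $\E$ is
$$
Q(U)=\sum_{j=1}^Nq_j(u_j)+\alpha U(0)^2,\qquad q_j(u):=\int_0^\infty\big(u'^2+V_ju^2\big)\,dx .
$$
We write $Q_\lambda(U):=Q(U)-\lambda\langle U,U\rangle$ and use the same letters for the bilinear forms. By the min--max principle \cite[Section XIII.1]{RS}, the number of eigenvalues of $L_+$ strictly below $\lambda<\omega$ is the largest dimension of a subspace of $\E$ on which $Q_\lambda$ is negative definite. The same applies to the Dirichlet operator $D_j:=-\partial_x^2+V_j$ on $\R^+$, whose form is $q_j$ on $H^1_0(\R^+)$ and whose essential spectrum is also $[\omega,\infty)$.

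We use two classical identities. The first is Jacobi's: wherever a function $y$ does not vanish,
\begin{equation}
\label{jacobi}
u'^2+\frac{y''}{y}\,u^2=(u'-hu)^2+(hu^2)',\qquad h:=\frac{y'}{y}.
\end{equation}
The second is Green's: if $Y\in\E\cap H^2(\Gamma)$ satisfies $-y_j''+V_jy_j=\lambda y_j$ on every edge, then
\begin{equation}
\label{green}
Q_\lambda(Y,U)=\Big(\alpha Y(0)-\sum_{j=1}^Ny_j'(0)\Big)U(0)\qquad\text{for all }U\in\E .
\end{equation}

\begin{lemma}
\label{edge}
On every edge $z(D_j)=0$. Moreover, $n(D_j)=0$ on a tail and $n(D_j)=1$ on a bump.
\end{lemma}

\begin{proof}
Let $y:=\varphi_j'\in H^2(\R^+)$. Then $y(0)\neq0$, and differentiating (\ref{stat}) gives $y''=V_jy$. If $D_ju=0$, then $0=\int_0^\infty yD_ju\,dx=y(0)u'(0)$. Hence $u(0)=u'(0)=0$, and so $u=0$.

By (\ref{jacobi}), $q_j(u)\geq0$ for smooth $u$ with compact support in $\{x>0:y(x)\neq0\}$. By density, this holds for all $u\in H^1_0(\R^+)$ on a tail, and for all $u\in H^1_0(\R^+)$ with $u(b)=0$ on a bump. Thus $n(D_j)=0$ on a tail and $n(D_j)\leq1$ on a bump.

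On a bump, $u:=y\mathbf 1_{[b,\infty)}$ is a nonzero element of $H^1_0(\R^+)$ with $q_j(u)=-y(b)y'(b)=0$. If $D_j$ were nonnegative, $u$ would lie in its kernel, which is trivial. Therefore $n(D_j)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
(i) We use the standard factorization, as in Proposition 6.1 of \cite{ACFN}. Integrate (\ref{jacobi}) with $y=\varphi_j$ and sum over the edges. Since $\sum_jh_j(0)=\alpha$, the vertex terms cancel, and the form of $L_-$ on $\E$ equals $\sum_j\int_0^\infty(u_j'-h_ju_j)^2dx$. It is nonnegative, and it vanishes exactly when each $u_j/\varphi_j$ is constant. By continuity at the vertex, this means that $U\in\R\Phi$.

\smallskip
(ii) Define $Z\in\E$ by $z_j:=\varphi_j'/\varphi_j'(0)$, so that $Z(0)=1$ and $z_j'(0)=h_j(0)+h_j'(0)/h_j(0)$. Then (\ref{green}) with $\lambda=0$ and (\ref{h}) give
\begin{equation}
\label{key}
Q(Z,U)=\gamma\,U(0)\quad\text{for all }U\in\E,\qquad\gamma:=\frac{p\,(N-2K)^2\,\Phi(0)^{2p}}{\alpha}.
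\end{equation}
Every element of $\E$ is uniquely of the form $U+cZ$ with $U(0)=0$ and $c\in\R$, and by (\ref{key}),
$$
Q(U+cZ)=\sum_{j=1}^Nq_j(u_j)+\gamma c^2 .
$$
The variables $u_1,\dots,u_N\in H^1_0(\R^+)$ and $c$ are independent, so the negative indices of the summands add up. Since $\gamma$ has the sign of $\alpha$, Lemma \ref{edge} yields $n(L_+)=B+1=K+1$ for $\alpha<0$, and $n(L_+)=B=N-K$ for $\alpha>0$. If $L_+U=0$, then $U(0)=0$ by (\ref{key}), and so $u_j\in\ker D_j=\{0\}$ for all $j$.

\smallskip
(iii) Here $B\geq1$, and all bumps carry the same operator $D_j$. Let $\lambda_*$ be its negative eigenvalue and $g$ the eigenfunction with $g'(0)=1$. For a bump $j$, let $G_j\in\E$ equal $g$ on the edge $j$ and zero elsewhere. By (\ref{green}),
\begin{equation}
\label{key2}
Q_{\lambda_*}(G_j,U)=-U(0)\quad\text{for all }U\in\E .
\end{equation}
By Lemma \ref{edge}, $Q_{\lambda_*}\geq0$ on the hyperplane $U(0)=0$. On the other hand, $Q_{\lambda_*}(Z+tG_j)=Q_{\lambda_*}(Z)-2t$ is negative for large $t$. Hence $L_+$ has exactly one eigenvalue $\lambda_1<\lambda_*$, and it is simple.

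If $L_+U=\lambda_*U$, then $U(0)=0$ by (\ref{key2}), so Lemma \ref{edge} gives $U=\sum c_jG_j$, the sum being over the bumps. Such a function belongs to $\Dom$ if and only if $\sum c_j=0$. Thus $\lambda_*$ has multiplicity $B-1$, and $L_+$ has exactly $B$ eigenvalues in $(-\infty,\lambda_*]$. By (ii), the interval $(\lambda_*,0)$ contains no eigenvalue if $\alpha>0$, and one simple eigenvalue $\lambda_2$ if $\alpha<0$.
\end{proof}

\begin{remark}
The number $\gamma$ is the Dirichlet-to-Neumann map of the vertex at $\lambda=0$. It also appears in \cite{K}, as $\alpha-F(0)$. For the shifted states with $\alpha=0$, $N=2K$ and an arbitrary nonzero shift, the same computation gives $\gamma=0$. Hence $n(L_+)=N/2$ and $\ker L_+=\R Z$, in agreement with \cite{KP}.
\end{remark}

\section{Proof of Theorem \ref{unstable}}

Under the assumptions of Theorem \ref{unstable} we have $n(L_+)\geq2$, because $K+1\geq2$ in the first case and $N-K>N/2\geq1$ in the second. At this point \cite{K} concludes by quoting the criterion of Grillakis \cite{G}. Since that criterion concerns the linearized equation, we prove both assertions in full. The first argument is a variant of those in \cite{VK,G}. The second is the usual bootstrap from linear to nonlinear growth, see \cite{HPW,GSS,GO}. As in \cite{HPW}, we use the growth rate of the linear flow itself, so no spectral mapping theorem is required.

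\begin{proof}[Proof of spectral instability]
Let $P$ be the orthogonal projection of $L^2(\Gamma)$ onto $\Phi^\perp$. By Theorem \ref{count}(i), the restriction of $L_-$ to $\Phi^\perp$ has a bounded positive inverse $S$. For $\mu\geq0$, put
$$
T_\mu:=PL_++\mu^2S\quad\text{on }\Dom\cap\Phi^\perp,\qquad m(\mu):=\inf\sigma(T_\mu).
$$
Since $\Phi\in\Dom$, the difference $PL_+P-L_+$ is bounded and of finite rank. So $T_\mu$ is self-adjoint in $\Phi^\perp$, and because $T_\mu\geq T_0$, its essential spectrum lies in $[\omega,\infty)$.

The function $m$ is continuous, and $m(0)<0$ because $n(L_+)\geq2$. We also have $L_+\geq L_--2p(p+1)\omega$, and $L_-+\mu^2S\geq2\mu$ on $\Phi^\perp$, so $m(\mu)>0$ for large $\mu$. Hence $m(\mu)=0$ for some $\mu>0$, and there is a real $U\neq0$ with $T_\mu U=0$. Set $W:=-\mu^{-1}L_+U$. Then $PW=\mu SU$, so $W\in\Dom$ and
$$
L_-W=\mu U,\qquad-L_+U=\mu W .
$$
Thus $\mu>0$ is an eigenvalue of (\ref{linear}).
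\end{proof}

\begin{proof}[Proof of orbital instability]
We now regard the complex-valued functions in $\E$ as a real Banach space with the $H^1$ norm $\|\cdot\|$. For $\Psi=e^{i\omega t}(\Phi+v)$, equation (\ref{nls}) becomes $\partial_tv=Av+R(v)$, where $A(U+iW):=L_-W-iL_+U$ and
$$
R(v):=i(p+1)\Phi^{2p+1}r(v/\Phi),\qquad r(\zeta):=|1+\zeta|^{2p}(1+\zeta)-1-\zeta-2p\re\zeta .
$$
Let $\beta:=\min(1,2p)$. The function $r$ is $C^1$, it is smooth near $0$ with $r(0)=0$ and $Dr(0)=0$, and $Dr(\zeta)=O(|\zeta|^{2p})$ at infinity. Therefore $|r(\zeta)|/|\zeta|+|Dr(\zeta)|\leq C(|\zeta|^\beta+|\zeta|^{2p})$. As $\Phi$ and $h_j$ are bounded, the chain rule gives $|R(v)|+|R(v)'|\leq C(|v|^\beta+|v|^{2p})(|v|+|v'|)$ pointwise. By the embedding $H^1\subset L^\infty$,
\begin{equation}
\label{remainder}
\|R(v)\|\leq C\|v\|^{1+\beta}\qquad\text{for }\|v\|\leq1 .
\end{equation}

The operator $A$ differs from $i(\Delta-\omega)$ by a bounded operator on the form domain $\E$, so it generates a strongly continuous group on $\E$. The growth rate $\nu:=\lim_{t\to\infty}t^{-1}\log\|e^{tA}\|$ is at least $\mu>0$. Choose $\kappa$ and $\kappa'$ with $0<\kappa<\nu<\kappa'<(1+\beta)\kappa$. Then $\|e^{tA}\|\leq Ce^{\kappa't}$ for $t\geq0$. By the uniform boundedness principle, there is $\chi\in\E$ for which $e^{-\kappa t}\|e^{tA}\chi\|$ is unbounded on $[0,\infty)$. So there are arbitrarily large $T$ such that the maximum of this function over $[0,T]$ is attained at $T$. For such $T$ and for $\varepsilon\in(0,\frac12]$, the linear solution $\ell(t):=\varepsilon e^{tA}\chi/\|e^{TA}\chi\|$ satisfies
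$$
\|\ell(T)\|=\varepsilon,\qquad\|\ell(t)\|\leq\rho(t):=\varepsilon e^{\kappa(t-T)}\quad\text{for }0\leq t\leq T .
$$

Suppose that the standing wave is orbitally stable, and let $v$ be the solution with $v(0)=\ell(0)$. Since $v(0)\to0$ as $T\to\infty$, this solution is global for large $T$. As long as $t\leq T$ and $\|v\|\leq2\rho$ on $[0,t]$, Duhamel's formula and (\ref{remainder}) give
$$
\|v(t)-\ell(t)\|\leq C\int_0^te^{\kappa'(t-s)}\rho(s)^{1+\beta}\,ds\leq C'\rho(t)^{1+\beta}\leq\tfrac12\rho(t),
$$
once $\varepsilon$ is fixed small enough, independently of $T$. By continuity, this estimate holds on all of $[0,T]$. With $\tau:=\kappa^{-1}\log8$, we obtain
\begin{equation}
\label{jump}
\|v(T)-v(T-\tau)\|\geq\tfrac12\varepsilon-2\rho(T-\tau)=\tfrac14\varepsilon .
\end{equation}

Now put $\psi:=\Phi+v$ and let $T\to\infty$. By stability, the distance from $\psi(t)$ to $\{e^{i\theta}\Phi:\theta\in\R\}$ tends to zero uniformly in $t\geq0$. Hence $P\psi\to0$ in $\E$, where $P$ is extended complex linearly, and $|\psi|\to\Phi$ in $L^\infty$, both uniformly in $t$. Since $L_-\Phi=0$, also
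$$
i\frac{d}{dt}\langle\psi,\Phi\rangle=(p+1)\big\langle(\Phi^{2p}-|\psi|^{2p})\psi,\Phi\big\rangle\to0
$$
uniformly in $t$. As $\tau$ is fixed, the components of $\psi(T)-\psi(T-\tau)$ in $\Phi^\perp$ and in $\mathbb{C}\Phi$ both tend to zero in $\E$. This contradicts (\ref{jump}).
\end{proof}

\end{document}
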